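\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\dual}{^{\vee}}

\begin{document}

\title{Short proofs for $K3$ surfaces with ten cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shimada and Zhang that ten cusps on a normal $K3$ surface force characteristic $3$ and leave only $U(1)$ or $U(3)$ as the orthogonal lattice. Their results on polarizations and on inseparable triple covers are then proved without a computer. We also answer their question on the inseparability of sextic models.
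\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, the ground field $k$ is algebraically closed. By a \emph{cusp} we mean a rational double point of type $A_2$, and by a \emph{normal $K3$ surface} a normal surface whose minimal resolution is a $K3$ surface.

A complex normal $K3$ surface cannot have more than nine cusps. Barth \cite{Ba1,Ba2} described those with nine as quotients of tori and found the degrees of their polarizations. Katsura and Sch\"utt \cite{KS1} studied nine cusps in characteristic $p\ne3$. Shimada and Zhang \cite{SZ} showed that ten cusps do occur, but only in characteristic $3$, and they described the resulting surfaces. The aim of this paper is to prove their four main theorems by much shorter arguments.

A $K3$ surface $X$ is \emph{supersingular} if its N\'eron--Severi lattice $\NS(X)$ has rank $22$. In that case $\disc\NS(X)=-p^{2\sigma(X)}$, where $p=\chr k$ and $\sigma(X)$ is the \emph{Artin invariant}. We write $U(m)$ for the lattice with a basis $e,f$ such that $e^2=f^2=0$ and $ef=m$.

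The principal result is the following \cite[Theorem 1.1]{SZ}.

\begin{theorem}\label{thm:A}
Let $X$ be the minimal resolution of a normal $K3$ surface whose singular points are exactly ten cusps, and let $R\subset\NS(X)$ be spanned by the twenty exceptional curves. Then $X$ is supersingular, and
\begin{enumerate}
\item $\chr k=3$;
\item $R^\perp\cong U(1)$ or $R^\perp\cong U(3)$;
\item $\sigma(X)\le5$ in the first case, and $\sigma(X)\le6$ in the second.
\end{enumerate}
\end{theorem}

For the rest of the introduction we may therefore assume $\chr k=3$.

\begin{definition}
A pair $(X,L)$ of a $K3$ surface and a line bundle is a \emph{polarized $K3$ surface} of \emph{degree} $L^2$ if $|L|$ has no fixed components and maps $X$ birationally onto its image $Y_{(X,L)}$. Let $R_{(X,L)}\subset\NS(X)$ be spanned by the contracted curves. We say that $(X,L)$ is \emph{of type $m$} if the singular points of $Y_{(X,L)}$ are exactly ten cusps and $R_{(X,L)}^\perp\cong U(m)$.
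\end{definition}

The next statement combines \cite[Theorems 1.4 and 1.5]{SZ}. We put
$$
\sigma_1:=5,\quad \mathcal D_1:=\{2ab\mid a,b\in\Z,\ 3\le a<b\},\qquad
\sigma_3:=6,\quad \mathcal D_3:=6\Z_{>0}.
$$

\begin{theorem}\label{thm:B}
For $m\in\{1,3\}$ and a positive integer $d$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $d\in\mathcal D_m$.
\item[(ii)] Some supersingular $K3$ surface has a polarization of degree $d$ and type $m$.
\item[(iii)] Each supersingular $K3$ surface $X$ with $\sigma(X)\le\sigma_m$ has a polarization of degree $d$ and type $m$.
\end{itemize}
\end{theorem}

Let $Q:=\P^1\times\P^1$. For a non-zero $G\in H^0(Q,\OO_Q(3,3))$, let $Y_G$ be the surface $W^3=G$ in the total space of $\OO_Q(1,1)$, where $W$ is the fiber coordinate, and let $X_G$ be its minimal resolution. The sections of $\OO_Q(1,1)$ together with $W$ embed this total space in $\P^4$, as the cone over $Q$ with its vertex removed. Since $\OO_Q(3,3)$ is a cube, $dG$ is a well-defined section of $\Omega^1_Q(3,3)$. Let $\mathcal U_{3,3}$ be the set of those $G$ for which the zero scheme of $dG$ is finite and reduced.

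\begin{theorem}\label{thm:C}
\begin{enumerate}
\item If $(X,L)$ has degree $6$ and type $3$, then $Y_{(X,L)}$ is projectively equivalent to $Y_G\subset\P^4$ for some $G\in\mathcal U_{3,3}$.
\item Each supersingular $K3$ surface $X$ with $\sigma(X)\le6$ is isomorphic to $X_G$ for some $G\in\mathcal U_{3,3}$.
\end{enumerate}
\end{theorem}

Part (2) is \cite[Theorem 1.6]{SZ}. Part (1) is stronger, and gives a positive answer to \cite[Question 7.7]{SZ}, which asks whether the projection of every such sextic to $Q$ is inseparable.

\medskip

In \cite{SZ}, Theorem~\ref{thm:A} is proved by a case analysis of the discriminant form of $R^\perp$, in which the groups $\Z/9\Z$ and $(\Z/9\Z)^2$ need separate arguments. For odd $p$, a second proof of assertion (1) is contained in \cite[Lemma 2.7]{SZ2}, where the method is attributed to Dolgachev and Keum. It observes that $R^\perp$ has an isotropic vector, and passes to a genus one fibration and its Jacobian. We keep this observation, but finish by computing one Hasse invariant. Assertion (2) then follows from a two-line argument showing that $R^\perp$ is $3$-elementary. An exponent estimate of the same kind appears in the proof of \cite[Proposition 2.6]{SZ2}, under the hypothesis $p\nmid\disc R$.

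The idea of proving Theorem~\ref{thm:B} by gluing along ternary codes is due to \cite{SZ}. The codes for $m=3$ were found there by computer, and the code for $m=1$ was noted to be a subcode of the Golay code. We use the Golay code for both cases at once, by treating $(e-f)/3$ as an eleventh coordinate.

For Theorem~\ref{thm:C}, we take from \cite[\S7]{SZ} the idea of comparing the ramification divisor with the curve of cusps of a quasi-elliptic fibration. The argument there ends with a computer search through the possible components of that divisor, for one chosen code. Here one intersection number replaces the search, and no code is involved. Triple covers of a different kind, attached to $3$-divisible sets of six or nine cusps in characteristic $3$, are studied in \cite{KS2}.

\medskip

The plan is as follows. In \S\ref{sec:lat} and \S\ref{sec:NS} we state the classical facts that we need about lattices and $K3$ surfaces. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:A}, \S\ref{sec:B} and \S\ref{sec:C}, respectively. The proof of Theorem~\ref{thm:A} needs only \S\ref{sec:lat} and Theorem~\ref{thm:ARS}. No result of \cite{SZ} or \cite{SZ2} is used; their statements are numbered as in the arXiv versions.

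\section{Lattices}\label{sec:lat}

Lattices are integral and non-degenerate. The dual $\Lambda\dual$ of a lattice $\Lambda$ is viewed inside $\Lambda\otimes\Q$, so that $|\Lambda\dual/\Lambda|=|\disc\Lambda|$. We call $\Lambda$ \emph{$p$-elementary} if $p\Lambda\dual\subset\Lambda$, and \emph{hyperbolic} if its signature is $(1,*)$. A \emph{root} is a vector of square $-2$.

The lattice $A_2$ has a basis $c,d$ with $c^2=d^2=-2$ and $cd=1$. It is $3$-elementary of discriminant $3$. The vectors $c$ and $c+2d$ are orthogonal, with squares $-2$ and $-6$. If $r\in A_2\otimes\Q$ satisfies $rc=x$ and $rd=y$, then
\begin{equation}\label{eq:A2}
r^2=-\tfrac23\,(x^2+xy+y^2).
\end{equation}
In particular, a non-zero vector of $A_2\dual$ has square at most $-2/3$.

The \emph{Hasse invariant} at $3$ of a diagonal form $\langle a_1,\dots,a_n\rangle$ is the product of Hilbert symbols
$$
\varepsilon:=\prod_{i<j}(a_i,a_j)_3\in\{\pm1\}.
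$$
It depends only on the isomorphism class of the form over $\Q_3$. Moreover $(u,v)_3=1$ for $3$-adic units $u,v$, and $(-6,-6)_3=-1$. See \cite[Chapter III, Theorem 1 and Chapter IV, Theorem 5]{Se}. If $3\nmid\disc\Lambda$, then $\Lambda\otimes\Z_3$ has an orthogonal basis whose squares are units. Hence
\begin{equation}\label{eq:hasse}
\varepsilon(\Lambda\otimes\Q)=-1\quad\Longrightarrow\quad 3\mid\disc\Lambda .
\end{equation}

\section{N\'eron--Severi lattices and linear systems}\label{sec:NS}

The first two results are due to Artin \cite{Ar} and Rudakov--Shafarevich \cite{RS}; see also \cite[Chapters 17 and 18]{Hu}.

\begin{theorem}\label{thm:ARS}
Let $X$ be a $K3$ surface of Picard number at least $21$. Then $p=\chr k$ is positive, and $\NS(X)$ is an even hyperbolic $p$-elementary lattice of rank $22$ and discriminant $-p^{2\sigma}$, with $1\le\sigma\le10$.
\end{theorem}

\begin{theorem}[{\cite[\S1]{RS}}]\label{thm:unique}
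For odd $p$, a lattice with the properties listed in Theorem~\ref{thm:ARS} is determined up to isometry by $p$ and $\sigma$.
\end{theorem}

In the rest of this section, $X$ is a $K3$ surface in characteristic $3$. For the next proposition, see \cite[\S3]{RS} for (1) and (2), \cite[Proposition 0.1]{Ni} and \cite[Corollary 3.2]{SD} for (3), and \cite[\S5 and Theorem 6.1]{SD} for (4) and (5).

\begin{proposition}\label{prop:SD}
\begin{enumerate}
\item A class of positive square can be made nef by a product of $\pm1$ and reflections in roots.
\item A primitive nef class of square $0$ is the fiber class of a genus one fibration $X\to\P^1$.
\item Let $L$ be nef with $L^2>0$. If $|L|$ has a fixed component, then $uL=1$ for some class $u$ with $u^2=0$. Otherwise $|L|$ has no base points and $h^0(L)=L^2/2+2$.
\item If $|L|$ has no fixed components and $L^2\ge4$, then $(X,L)$ is polarized, unless $uL=2$ for some class $u$ with $u^2=0$, or $L=2B$ with $B^2=2$.
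\item If $(X,L)$ is polarized, then $Y_{(X,L)}$ is normal. The map $X\to Y_{(X,L)}$ contracts the $(-2)$-curves orthogonal to $L$ to rational double points, and is an isomorphism elsewhere.
\end{enumerate}
\end{proposition}

In (5), a root orthogonal to $L$ is effective up to sign by Riemann--Roch, and is then a sum of contracted curves. So the contracted curves form a basis of the root system of $L^\perp$. We also need the following standard criterion, whose proof we recall.

\begin{lemma}\label{lem:crit}
If $(X,L)$ is polarized, then no class $u$ has $u^2=0$ and $uL\in\{1,2\}$. The converse holds when $L$ is nef, $L^2\ge4$ and $L^2\ne8$.
\end{lemma}

\begin{proof}
The converse is immediate from (3) and (4). Suppose that $(X,L)$ is polarized and that $u$ exists. Then $h^0(u)\ge2$, so infinitely many irreducible curves have $L$-degree at most $2$. Only finitely many of them are $(-2)$-curves, because $L^\perp$ is negative definite. Any other one maps birationally onto a line or a conic by (5). It is then a smooth rational curve, hence a $(-2)$-curve after all. This is a contradiction.
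\end{proof}

Finally, we list some facts on genus one fibrations \cite{BM}, \cite[\S4]{RS}, \cite[Chapter V]{CD}. A convenient summary is in \cite[\S2]{Ve}.

\begin{proposition}\label{prop:fib}
Let $\varphi:X\to\P^1$ be a genus one fibration with fiber class $E$.
\begin{enumerate}
\item The components of a reducible fiber form an extended Dynkin diagram, with the usual multiplicities. If $m_t$ is the number of components of the fiber over $t$, then $\sum_t(m_t-1)\le20$.
\item If the general fiber is smooth, the Euler numbers of the fibers are non-negative and their sum is at most $24$.
\item Otherwise every fiber has type $\mathrm{II}$, $\mathrm{IV}$, $\mathrm{IV}^*$ or $\mathrm{II}^*$. The closure of the set of singular points of the general fibers is an irreducible curve $C$, the \emph{curve of cusps}, and $CE=3$.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

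The lattice $R\cong A_2^{\oplus10}$ is negative definite of rank $20$, so $X$ has Picard number at least $21$. By Theorem~\ref{thm:ARS}, it suffices to apply the following lemma to $N=\NS(X)$.

\begin{lemma}\label{lem:main}
Let $N$ be an even $p$-elementary lattice of rank $22$ and discriminant $-p^{2\sigma}$ that contains $R\cong A_2^{\oplus10}$, and put $S:=R^\perp$. Then $p=3$, and for some $m\in\{1,3\}$ we have $S\cong U(m)$ and $\sigma\le\sigma_m$.
\end{lemma}

\begin{proof}
Comparing the discriminants of $R\oplus S$ and $N$ gives
\begin{equation}\label{eq:disc}
3^{10}\,\disc S=-[N:R\oplus S]^2\,p^{2\sigma}.
\end{equation}
Thus $-\disc S$ is a square. Since $S$ has rank $2$, this means that $S\otimes\Q\cong\langle1,-1\rangle$. Therefore
$$
N\otimes\Q\;\cong\;\langle1,-1\rangle\oplus\langle-2\rangle^{\oplus10}\oplus\langle-6\rangle^{\oplus10}.
$$
In the Hasse invariant at $3$, a pair of units contributes $1$, and each unit is paired with $-6$ an even number of times. What remains is
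$$
\varepsilon=(-6,-6)_3^{\binom{10}{2}}=(-1)^{45}=-1 .
$$
Hence $p=3$ by \eqref{eq:hasse}.

Next let $s\in S\dual$. As $S$ is primitive in $N$, the projection $N\dual\to S\dual$ is surjective, so there is a vector $v=r+s\in N\dual$ with $r\in R\dual$. Both $N$ and $R$ are $3$-elementary, whence
$$
3s=3v-3r\in N\cap(S\otimes\Q)=S .
$$
So $S\dual/S$ is an $\F_3$-vector space of dimension at most $2$. Its order is a square, so $S\dual=\frac1mS$ with $m=1$ or $3$. Dividing the form of $S$ by the odd number $m$ gives an even unimodular lattice of rank $2$ and discriminant $-1$, which is $U(1)$. Thus $S\cong U(m)$.

Finally, \eqref{eq:disc} shows that $3^{2\sigma}$ divides $3^{10}m^2=3^{2\sigma_m}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

Fix $m\in\{1,3\}$, and put
$$
R:=A_2^{\oplus10},\qquad M:=R\oplus U(m),\qquad \ell:=\sigma_m+5 .
$$
Then $M$ is $3$-elementary and $\disc M=-3^{2\sigma_m}$. Let $c_i,d_i$ be the basis of the $i$-th copy of $A_2$. We define $\ell$ vectors of $M\dual$ by
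$$
\gamma_i:=(c_i+2d_i)/3\quad(1\le i\le10),\qquad \gamma_{11}:=(e-f)/3\quad\text{if }m=3 .
$$
They are mutually orthogonal, each has square $-2/3$, and their classes in $M\dual/M$ are linearly independent over $\F_3$.

The extended ternary Golay code is a $6$-dimensional subspace of $\F_3^{12}$ in which each non-zero word has $6$, $9$ or $12$ non-zero coordinates \cite[Chapter 3, \S2.8]{CS}. The words supported on the first $\ell$ coordinates form a subspace of $\F_3^\ell$ of dimension at least $\ell-6=\sigma_m-1$. Given $1\le\sigma\le\sigma_m$, choose in it a subspace $\mathcal C$ of dimension $\sigma_m-\sigma$, and put
$$
N:=\Bigl\{\,w+\sum_{i=1}^{\ell}x_i\gamma_i\;\Bigm|\;w\in M,\ x\in\Z^\ell,\ (x\bmod3)\in\mathcal C\,\Bigr\}.
$$
For such $x$ we have $\sum x_i^2\equiv0\bmod3$, so $N$ is an even lattice. It is hyperbolic of discriminant $-3^{2\sigma}$, and it is $3$-elementary because $3N\dual\subset3M\dual\subset M$.

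Write $v\in N$ as $v=r+s$ with $r\in R\dual$ and $s\in U(m)\dual$. If $v\notin M$, then at least five of $x_1,\dots,x_{10}$ are prime to $3$, so $r$ has a non-zero component in at least five copies of $A_2\dual$. By \eqref{eq:A2},
\begin{equation}\label{eq:gap}
v\in N\setminus M\quad\Longrightarrow\quad r^2\le-10/3 .
\end{equation}
In particular, the orthogonal complement of $R$ in $N$ is $U(m)$.

\begin{lemma}\label{lem:h}
Let $h=ae+bf$ with positive integers $a,b$. If $m=1$, assume $3\le a<b$. Then no $v\in N$ has $v^2=0$ and $vh\in\{1,2\}$, and every root of $N$ orthogonal to $h$ lies in $R$.
\end{lemma}

\begin{proof}
Suppose that $v=r+s\in N$ satisfies $v^2\ge-2$ and $|vh|\le2$. Since $U(m)$ is hyperbolic and $h^2\ge6$, we have $s^2\le(sh)^2/h^2\le2/3$, and so $r^2\ge-8/3$. By \eqref{eq:gap}, $v\in M$. Thus $s=xe+yf$ with $x,y\in\Z$, and
$$
v^2=r^2+2mxy,\qquad vh=m(bx+ay).
$$
If $v^2=0$, then $xy\ge0$. As $ma,mb\ge3$, it follows that $vh=0$ or $|vh|\ge3$.

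If $v^2=-2$, $vh=0$ and $s\ne0$, then $xy<0$. This forces $m=1$ and $xy=-1$, and hence $a=b$, which we excluded. So $s=0$ and $v\in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i)$\Rightarrow$(iii). Let $X$ be supersingular with $\sigma:=\sigma(X)\le\sigma_m$, and construct $N$ as above. Each $d\in\mathcal D_m$ equals $h^2=2mab$ for some $h$ as in Lemma~\ref{lem:h}; note that $d\ge6$ and $d\ne8$. By Theorem~\ref{thm:unique} and Proposition~\ref{prop:SD}(1), there is an isometry $N\cong\NS(X)$ that sends $h$ to a nef class $L$. Lemmas~\ref{lem:crit} and \ref{lem:h} show that $(X,L)$ is polarized and that the roots orthogonal to $L$ are those of $R$. So $(X,L)$ has type $m$.

(iii)$\Rightarrow$(ii). A supersingular $K3$ surface with Artin invariant $1$ exists in characteristic $3$ \cite{Og}.

(ii)$\Rightarrow$(i). The class $L$ lies in $R_{(X,L)}^\perp\cong U(m)$, so we may write $L=ae+bf$ with $0<a\le b$. Then $d=2mab$, which settles the case $m=3$. If $m=1$, then $a=fL\ge3$ by Lemma~\ref{lem:crit}. If moreover $a=b$, the root $e-f$ is orthogonal to $L$, and so lies in $R_{(X,L)}\cap R_{(X,L)}^\perp=0$. Hence $a<b$.
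\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

Part (2) follows from part (1) and the case $m=3$, $d=6$ of Theorem~\ref{thm:B}. So let $(X,L)$ be any polarized $K3$ surface of degree $6$ and type $3$. The lattice $R_{(X,L)}^\perp\cong U(3)$ has a basis $E,F$ with
$$
E^2=F^2=0,\qquad EF=3,\qquad L=E+F .
$$

We first check that $E$ is nef. It lies in the closure of the positive cone, so it can be negative only on a $(-2)$-curve $\Gamma$. Such a $\Gamma$ is not contracted, so $\Gamma L>0$. The reflected class $E':=E+(E\Gamma)\Gamma$ is non-zero, has square $0$, and still lies in the closure of the positive cone. Hence $0<E'L<EL=3$, against Lemma~\ref{lem:crit}. The same holds for $F$.

The classes $E$ and $F$ are primitive, so they define genus one fibrations $\varphi$ and $\psi$. We obtain a morphism
$$
\pi:=(\varphi,\psi):X\to Q,\qquad \pi^*\OO_Q(1,1)=L,
$$
of degree $EF=3$.

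\begin{lemma}\label{lem:fibers}
The general fiber of $\varphi$ is singular. The reducible fibers consist of $n$ fibers of type $\mathrm{IV}$ and $n^*$ fibers of type $\mathrm{IV}^*$, where $n+3n^*=10$. A fiber of type $\mathrm{IV}$ contains the two curves over one cusp. In a fiber of type $\mathrm{IV}^*$, the component $\Theta$ of multiplicity $3$ satisfies $\Theta F=1$.
\end{lemma}

\begin{proof}
The twenty contracted curves are orthogonal to $E$, so they lie in fibers. Since $EL>0$, every fiber has a component $\Theta$ that is not contracted, and by Proposition~\ref{prop:fib}(1) it has exactly one. Its multiplicity $\mu$ satisfies $\mu\,\Theta F=EF=3$.

Removing $\Theta$ from the diagram of a reducible fiber leaves a disjoint union of copies of $A_2$. If $\mu=1$, what is left is connected, so the fiber has type $\mathrm I_3$ or $\mathrm{IV}$. Multiplicity $\mu=3$ occurs only in $\tilde E_6$, $\tilde E_7$ and $\tilde E_8$, and what is left is then $3A_2$, $A_2+A_5$, $A_2+E_6$ or $A_8$. So in this case the fiber is $\tilde E_6$, that is, of type $\mathrm{IV}^*$.

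Let $n$ and $n^*$ count the reducible fibers with $\mu=1$ and $\mu=3$. Then $n+3n^*=10$, and their Euler numbers add up to at least $3n+8n^*=30-n^*\ge27$. By Proposition~\ref{prop:fib}(2) the general fiber is singular, and by (3) type $\mathrm I_3$ does not occur.
\end{proof}

\begin{proposition}\label{prop:insep}
The morphism $\pi$ is purely inseparable.
\end{proposition}

\begin{proof}
Let $C$ be the curve of cusps of $\varphi$. The differential of $\varphi$ vanishes along $C$, so $C$ meets each fiber of type $\mathrm{IV}$ at its triple point. In particular $C$ meets both contracted curves of that fiber. We decompose the class of $C$ orthogonally in
$$
\NS(X)\otimes\Q=(A_2\otimes\Q)^{\oplus10}\oplus(U(3)\otimes\Q).
$$
By \eqref{eq:A2}, at least $n$ of the first ten components have square at most $-2$, and none has positive square. The last component has square $\frac23(CE)(CF)=2\,CF$. Since $C$ is irreducible, we get $-2\le C^2\le2\,CF-2n$, that is,
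\begin{equation}\label{eq:CF}
CF\ge n-1 .
\end{equation}

As $\deg\pi=3$ is prime, it is enough to show that $\pi$ is not separable. Suppose that it is. Then its Jacobian determinant defines an effective divisor
$$
T\sim K_X-\pi^*K_Q\sim2E+2F ,
$$
and $T$ contains $C$. Let $\Theta_1,\dots,\Theta_{n^*}$ be the components of multiplicity $3$ in the fibers of type $\mathrm{IV}^*$. Near a general point of $\Theta_j$, a local parameter on the base of $\varphi$ pulls back to $z^3v$, where $z$ is an equation of $\Theta_j$ and $v$ is a unit. In characteristic $3$ we have $d(z^3v)=z^3\,dv$. Therefore
$$
T\ge C+3(\Theta_1+\dots+\Theta_{n^*}).
$$
Since $F$ is nef, \eqref{eq:CF} and Lemma~\ref{lem:fibers} give
$$
6=TF\ge(n-1)+3n^*=9,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Since $h^0(L)=5$ and $h^0(\OO_Q(1,1))=4$, the space $H^0(X,L)$ is spanned by $\pi^*H^0(Q,\OO_Q(1,1))$ and one more section $w$. Because $\pi$ is surjective and $Q$ is smooth, a rational section of a line bundle on $Q$ is regular as soon as its pull-back is regular. Hence $w$ is not the pull-back of a rational section. By Proposition~\ref{prop:insep}, however, $w^3$ is such a pull-back. Thus $w^3=\pi^*G$ with $G\in H^0(Q,\OO_Q(3,3))$, and $G$ is not the cube of a rational section.

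It follows that $Y_G$ is integral and that $(\pi,w)$ maps $X$ onto $Y_G$. The composite $X\to Y_G\subset\P^4$ is given by a basis of $H^0(X,L)$. So $Y_G=Y_{(X,L)}$ in suitable coordinates.

It remains to see that $G\in\mathcal U_{3,3}$. The map $Y_G\to Q$ is bijective, and by the Jacobian criterion it sends the singular points of $Y_G$ onto the zeros of $dG$. So $dG$ has exactly ten zeros. Its zero scheme has length
$$
c_2\bigl(\Omega^1_Q(3,3)\bigr)=c_2\bigl(\OO_Q(1,3)\oplus\OO_Q(3,1)\bigr)=10,
$$
and is therefore reduced.
\end{proof}

\end{document}
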